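\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title[Sharp bounds for the dinv quadratic form]{Sharp bounds for the dinv quadratic form via the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}

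\begin{document}

\begin{abstract}
Let $G$ be the gap poset of the numerical semigroup $\langle a,b\rangle$, where $1<a<b$, and let $Q$ be the quadratic form on $\R^G$ that extends the rational $\mathtt{dinv}$ statistic. Huang proved that $Q(\n)\ge\|\n\|_\infty^2/|G|$ on the cone of nonnegative monotone functions. We prove the optimal inequality
\[ Q(\n)\ge \frac{a}{2(a-1)}\,\|\n\|_\infty^2 \]
and find all cases of equality. In particular, the constant $1/2$ works for every $a$ and $b$. More generally, we determine the minimum of $Q$ over the integer points of the cone with prescribed $\|\n\|_\infty$ and $\|\n\|_1$. It agrees with the corresponding minimum for an orthogonal sum of root lattices of type $A$, one for each step of the Euclidean algorithm on $(a,b)$. This also gives the optimal constant for the $\ell^1$ norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
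Let $1<a<b$ be coprime integers, let $\Gamma=\langle a,b\rangle$, and let $G=\Z_{\ge0}\setminus\Gamma$. There are $\delta=(a-1)(b-1)/2$ gaps, and the largest is $f=ab-a-b$. In their study of Quot schemes of the singularity $y^a=x^b$, Huang, Jiang and Oblomkov \cite{HJO} were led to the form
\[
Q(\n)=\sum_{i,j\in G}K_{a,b}(j-i)\,n_in_j,\qquad
K_{a,b}(d)=\mathbf 1_{d\ge0}-\mathbf 1_{d\ge a}-\mathbf 1_{d\ge b}+\mathbf 1_{d\ge a+b},
\]
on the cone
\[ C_\R=\{\n\in\R_{\ge0}^G: n_j\ge n_i\text{ whenever }j-i\in\Gamma\}.\]
On this cone $\|\n\|_\infty=n_f$. The form $Q$ is the exponent in a series $Z_{a,b}(q)$, summed over the integer points of $C_\R$, which counts finite modules over the singularity.

Huang \cite{Huang} showed that $Q$ restricts to the Gorsky--Mazin statistic $\mathtt{dinv}$ \cite{GM} on the $0,1$-vectors in $C_\R$. From a bilinear version of this fact he deduced that
\begin{equation}\label{eq:huang}
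Q(\n)\ge\frac1{|G|}\,\|\n\|_\infty^2\qquad(\n\in C_\R),
\end{equation}
so that $Z_{a,b}(q)$ converges. The conjectured product formula for $Z_{a,b}(q)$ has since been proved by Lau and Ono \cite{LO} for $a=3$ and by Huang, Lau and Ono \cite{HLO} in general. Oblomkov \cite{Ob} extended it to all plane branches. The estimate for $Q$ quoted in \cite{HLO} and \cite{Ob} is still \eqref{eq:huang}, and we know of no better general bound in the literature.

The constant in \eqref{eq:huang} tends to zero as $a$ or $b$ grows. We show that the true constant is always greater than $1/2$ and does not depend on $b$. This comes from a comparison between the forms attached to $(a,b)$ and to $(a,b-a)$, which is precise enough to solve the minimization problem with two norms prescribed at once.

\subsection{Definitions and Main Results}
For an integer $N\ge1$, put
\[ C(N)=\{\n\in C_\R\cap\Z^G:\|\n\|_\infty\le N\}.\]
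We write $|\n|=\|\n\|_1$, and similarly for other nonnegative vectors. The definitions of $G,\delta,f,Q$ and $C(N)$ are symmetric in $a,b$ and make sense for any coprime positive integers. If one of them is $1$, then $G=\varnothing$ and $C(N)=\{0\}$. A prime, as in $Q'$ or $C'(N)$, refers to the pair $(a,b-a)$.

For $e\ge2$ and $h=(h_1,\dots,h_{e-1})$, set $h_0=h_e=0$ and
\[ A(h)=\sum_{j=1}^{e-1}\bigl(h_j^2-h_jh_{j+1}\bigr)=\frac12\sum_{j=1}^e(h_j-h_{j-1})^2 .\]
This is the positive definite form of the root lattice $A_{e-1}$. Define
\[ \cH_e(N)=\{h\in\Z_{\ge0}^{e-1}: h_j-h_{j-1}\le N\text{ for }1\le j\le e\}.\]
Our first result says that, as far as minima are concerned, $Q$ behaves like $A\oplus Q'$.

\begin{theorem}\label{thm:step}
Let $1<a<b$ be coprime and let $N\ge1$.
\begin{enumerate}
\item[(i)] For every $\n\in C(N)$ there are $h\in\cH_a(N)$ and $\n'\in C'(N)$ such that
\[ \|\n\|_\infty=h_1,\qquad |\n|=|h|+|\n'|,\qquad Q(\n)\ge A(h)+Q'(\n').\]
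\item[(ii)] For every $h\in\cH_a(N)$ and $\n'\in C'(N)$ there is $\n\in C(N)$ such that
\[ \|\n\|_\infty\ge h_1,\qquad |\n|=|h|+|\n'|,\qquad Q(\n)\le A(h)+Q'(\n').\]
\end{enumerate}
\end{theorem}

Now run the Euclidean algorithm on $(a,b)$: as long as both entries exceed $1$, record the smaller one and subtract it from the larger. The recorded numbers
\[ a=e_1\ge e_2\ge\dots\ge e_\ell\ge2\]
form the \emph{multiplicity sequence} of $y^a=x^b$. For instance, $(5,7)$ gives $5,2,2$.

\begin{theorem}\label{thm:exact}
For all integers $N\ge1$ and $N\le M\le N\delta$,
\[ \min\bigl\{Q(\n):\n\in C_\R\cap\Z^G,\ \|\n\|_\infty=N,\ \|\n\|_1=M\bigr\}=\min\sum_{i=1}^\ell A(h^{(i)}),\]
where the second minimum is over all $h^{(i)}\in\cH_{e_i}(N)$ with $h^{(1)}_1=N$ and $\sum_i|h^{(i)}|=M$.
\end{theorem}

The optimal form of \eqref{eq:huang} follows. To describe the extremal vectors, let $h_1\ge\dots\ge h_{a-1}\ge0$, and let $\col(h)\in C_\R$ be the vector with entry $h_j$ at the gap $f-(j-1)b$ for $1\le j\le a-1$, and entry $0$ elsewhere. It is supported on the first column of the Young diagram of $G$.

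\begin{theorem}\label{thm:sup}
For all $\n\in C_\R$,
\begin{equation}\label{eq:sup}
Q(\n)\ge\frac{a}{2(a-1)}\,\|\n\|_\infty^2,
\end{equation}
with equality if and only if $\n$ is a nonnegative multiple of $\col(a-1,a-2,\dots,1)$.

Moreover, write an integer $N\ge1$ as $N=(a-1)k+r$ with $0\le r<a-1$. The minimum of $Q$ over the integer points of $C_\R$ with $\|\n\|_\infty=N$ is
\[ \mu(N)=\frac{aN^2+r(a-1-r)}{2(a-1)}.\]
There are exactly $\binom{a-1}{r}$ minimizers, namely the vectors $\col(h)$ with $h_1=N$ and $h_j-h_{j+1}\in\{k,k+1\}$ for $1\le j\le a-1$.
\end{theorem}

Only the first multiplicity enters Theorem~\ref{thm:sup}. For the $\ell^1$ norm, all of them do.

\begin{theorem}\label{thm:one}
Let $\kappa=\sum_{i=1}^\ell\binom{e_i+1}{3}$. For all $\n\in C_\R$,
\[ Q(\n)\ge\frac1\kappa\,\|\n\|_1^2 .\]
The constant is optimal: some integer point of $C_\R$ satisfies $Q(\n)=\|\n\|_1=\kappa$.
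\end{theorem}

By Theorem~\ref{thm:sup}, only vectors with $\|\n\|_\infty<\sqrt{2m}$ contribute to the coefficient of $q^m$ in $Z_{a,b}(q)$ for $m\ge1$, whatever $a$ and $b$ are. There is also a consequence for cylindric partitions. By \cite[Corollary~1.3]{HLO}, Warnaar's polynomial $Q_{N,\mathbf c}(q)$ for the balanced profile $\mathbf c$ with $a$ rows and level $b$ is a sum over the integer points of $C_\R$ with $n_f=N$, each term being $q^{Q(\n)}$ times a product of Gaussian binomial coefficients. Its lowest term is therefore $\binom{a-1}{r}q^{\mu(N)}$.

\begin{remark}
Take $(a,b)=(5,7)$. Theorem~\ref{thm:sup} replaces the constant $1/12$ in \eqref{eq:huang} by $5/8$. Here $\kappa=20+1+1=22$, and the vector on the right below has $Q(\n)=|\n|=22$:
\[
G=\ \begin{matrix}2&&&&\\9&4&&&\\16&11&6&1&\\23&18&13&8&3\end{matrix}
\qquad\qquad
\n=\ \begin{matrix}3&&&&\\4&0&&&\\4&1&1&1&\\4&2&1&1&0\end{matrix}
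\]
The form $Q$ is indefinite on $\R^G$ in this case. Indeed, it takes the value $-1$ on the vector with entries $2,-2,1,2,-2,2$ at the gaps $2,4,8,9,13,16$ and zeros elsewhere. So Theorem~\ref{thm:exact} does not come from a linear change of variables.
\end{remark}

Our proofs are independent of \eqref{eq:huang}. They start from the fact, due to \cite{HJO}, that $Q(\n)$ is the codimension of a stratum in a variety of lattices, the extension fibre of Huang and Jiang \cite{HJ}. We prove Theorem~\ref{thm:step}(i) by stratifying the same variety in a second way, using the blow-up of the singularity. The closest earlier work is \cite{Ob}, where quadratic transforms are used to show that the total number of these lattices over a finite field is determined by the multiplicity sequence. The strata of fixed colength, which we need, are not determined there. Motivic questions about the same varieties are treated in \cite{Mot}. For $a=3$, the form of $A_2$ already occurs in the exponents of Warnaar's identities \cite{War}, to which \cite{LO} reduces $Z_{3,b}(q)$. For Theorem~\ref{thm:step}(ii) we use a distraction of a monomial ideal, a device going back to Hartshorne \cite{Har}. It imitates the classical deformation of a plane curve singularity into ordinary multiple points; see \cite{dJvS}.

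We leave two questions open. The first is to realize Theorem~\ref{thm:step} by explicit maps on nested Dyck paths. The second is to find the optimal constants for the $\ell^p$ norms with $1<p<\infty$.

\section{Preliminaries}\label{sec:prelim}
Fix $N\ge1$. We work over $\CC$, and dimensions of parameter spaces are dimensions of constructible sets. If all fibres of a morphism $X\to Y$ have dimension at most $d$, then $\dim X\le\dim Y+d$. Equality holds if all fibres are nonempty of dimension $d$.

This section expresses $Q$ through dimensions in two ways. Lemma~\ref{lem:hilb} extends the formula of Iarrobino \cite{Iar} for Hilbert--Samuel strata, and Lemma~\ref{lem:lattice} is contained in \cite{HJO}. We include proofs to keep the paper self-contained.

\subsection{Finite modules}
Let $R=\CC[x,y]$ and $\m=(x,y)$. Give $x$ and $y$ positive integer weights $\alpha$ and $\beta$, and let $R_{\ge d}$ be the ideal spanned by the monomials of weight at least $d$. For a finitely supported sequence $u=(u_d)_{d\ge0}$ of nonnegative integers, let $\cQ_{\alpha,\beta}(u)$ be the set of submodules $I\subseteq R^N$ such that $E=R^N/I$ satisfies
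\[ \dim R_{\ge d}E=\sum_{k\ge d}u_k\qquad\text{for all }d\ge0.\]
This is a locally closed subset of a Grassmannian of $(R/R_{\ge d})^N$, for $d$ large.

\begin{lemma}\label{lem:hilb}
If $\cQ_{\alpha,\beta}(u)$ is nonempty, then
\[ \dim\cQ_{\alpha,\beta}(u)=N|u|-\sum_{d,d'}K_{\alpha,\beta}(d'-d)\,u_du_{d'}.\]
\end{lemma}

\begin{proof}
Fix a graded vector space $E=\bigoplus_{d\ge0}E_d$ with $\dim E_d=u_d$. Let $\g_k$ be the space of endomorphisms of $E$ whose homogeneous components have degree at least $k$. The double sum in the statement equals
\begin{equation}\label{eq:euler}
\dim\g_0-\dim\g_\alpha-\dim\g_\beta+\dim\g_{\alpha+\beta}.
\end{equation}
Let $U\subseteq\g_\alpha\times\g_\beta$ be the open set of pairs $(X,Y)$ such that
\[ E_{\ge d}=XE_{\ge d-\alpha}+YE_{\ge d-\beta}\qquad\text{for all }d\ge1.\]
A commuting pair in $\g_\alpha\times\g_\beta$ makes $E$ an $R$-module, and it lies in $U$ exactly when $E_{\ge d}=R_{\ge d}E$ for all $d$. Let $\bar X,\bar Y$ be the components of $X,Y$ of degrees $\alpha,\beta$. For $(X,Y)\in U$ we have $E_d=\bar XE_{d-\alpha}+\bar YE_{d-\beta}$ for $d\ge1$, so $E_0$ generates $E$ under $\bar X$ and $\bar Y$.

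We claim that the commutator map $U\to\g_{\alpha+\beta}$ has surjective differential
\[ (\xi,\eta)\longmapsto[\xi,Y]+[X,\eta]\]
at every point. If not, some nonzero endomorphism $Z$, with all components of degree at most $-\alpha-\beta$, is orthogonal to the image under the trace pairing. Let $Z_k$ be its nonzero component of lowest degree $k$. Any $\xi$ homogeneous of degree $-k-\beta$ belongs to $\g_\alpha$, and
\[ 0=\tr(Z[\xi,Y])=\tr(Z_k[\xi,\bar Y])=\tr([\bar Y,Z_k]\,\xi).\]
Hence $Z_k$ commutes with $\bar Y$, and in the same way with $\bar X$. Since $k<0$, it kills $E_0$. Thus $Z_k=0$, a contradiction.

It follows that the commuting pairs in $U$ form a smooth variety of dimension $\dim\g_\alpha+\dim\g_\beta-\dim\g_{\alpha+\beta}$. To such a pair, add $N$ vectors of $E$ that span $E/E_{\ge1}$. They range over an open subset of $E^N$, of dimension $N|u|$, and define a surjection $R^N\to E$. Taking its kernel gives a morphism onto $\cQ_{\alpha,\beta}(u)$. Two choices have the same kernel if and only if they differ by a linear automorphism of $E$. This automorphism is unique, and it preserves the subspaces $E_{\ge d}=R_{\ge d}E$. So the fibres are free orbits of the unit group of $\g_0$, and the lemma follows from \eqref{eq:euler}.
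\end{proof}

For the rest of this section, $a$ and $b$ are any coprime positive integers, in either order. Take $(\alpha,\beta)=(a,b)$ and put $J=R_{\ge f+1}$. By the usual description of the gap diagram, the map $x^iy^j\mapsto f-ai-bj$ is a bijection from the monomials outside $J$ to $G$. Let $m_g$ be the monomial that corresponds to $g$. For $\n\in\Z_{\ge0}^G$, put $\cQ(\n)=\cQ_{a,b}(u)$, where $u_{f-g}=n_g$ for $g\in G$ and all other $u_d$ vanish.

\begin{lemma}\label{lem:quot}
The set of submodules of $R^N$ containing $JR^N$ is the disjoint union of the sets $\cQ(\n)$ for $\n\in C(N)$. Each of them is nonempty, and
\[ \dim\cQ(\n)=N|\n|-Q(\n).\]
If $I\in\cQ(\n)$ and $E=R^N/I$, then $\dim E=|\n|$ and $\dim E/\m E=\|\n\|_\infty$.
\end{lemma}

\begin{proof}
Let $I\supseteq JR^N$. The space $R_{\ge d}E/R_{\ge d+1}E$ vanishes unless $d=f-g$ with $g\in G$. In that case it is spanned by the image of $m_g\CC^N$, so its dimension $n_g$ is at most $N$. If $g,g'\in G$ and $g'-g\in\Gamma$, then $m_{g'}$ divides $m_g$, and multiplication by $m_g/m_{g'}$ shows that $n_g\le n_{g'}$. Thus $\n\in C(N)$.

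Conversely, let $\n\in C(N)$. Every member of $\cQ(\n)$ contains $JR^N$. For $1\le k\le N$, the ideal $J$ and the monomials $m_g$ with $n_g<k$ span an ideal $I_k$, and $\bigoplus_kI_k\in\cQ(\n)$. The remaining assertions follow from Lemma~\ref{lem:hilb} and from $\m=R_{\ge1}$.
\end{proof}

\subsection{Lattices}
Let $S=\CC[[T]]$ and $O=\CC[[T^a,T^b]]$. Since $f+1=2\delta$, we have $T^{2\delta}S\subseteq O$. Let $\cX$ be the set of $O$-submodules $L\subseteq S^N$ with $SL=S^N$. Equivalently, the constant terms of the elements of $L$ span $\CC^N$. Such an $L$ contains $T^{2\delta}SL=T^{2\delta}S^N$. Hence $\cX$ is locally closed in a finite union of Grassmannians, and the connected group $\cG=\mathrm{GL}_N(S/T^{2\delta}S)$ acts on it.

For $L\in\cX$ and $g\ge0$, put
\[ n_g(L)=\dim\,(L\cap T^gS^N)/(L\cap T^{g+1}S^N).\]
These numbers are $\cG$-invariant, and $n_g(L)=N$ for $g\in\Gamma$. Let $\cX(\n)$ be the locus where $n_g(L)=n_g$ for all $g\in G$. On this locus,
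\begin{equation}\label{eq:colength}
\dim S^N/L=N\delta-|\n|,\qquad \dim L/T^{2\delta}S^N=N\delta+|\n|.
\end{equation}

\begin{lemma}\label{lem:lattice}
We have $\cX=\bigsqcup_{\n\in C(N)}\cX(\n)$. Each piece is nonempty, and
\[ \dim\cX(\n)=N^2\delta-Q(\n).\]
The piece $\cX(0)$ is the $\cG$-orbit of $O^N$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $\cX$ is a point, so assume $\delta>0$. Let $\cX^\circ(\n)$ consist of the $L\in\cX(\n)$ that contain $O^N$. Pair $s\in S/O$ with $p\in R/J$ by taking the coefficient of $T^f$ in $s\cdot p(T^a,T^b)$. This is well defined because $f\notin\Gamma$. The bases $(T^g)_{g\in G}$ and $(m_g)_{g\in G}$ are dual, and $T^a,T^b$ are adjoint to $x,y$. Taking annihilators therefore identifies the $O$-modules $O^N\subseteq L\subseteq S^N$ with the $R$-modules $JR^N\subseteq I\subseteq R^N$.

Under this identification $L/O^N$ is the dual of $E=R^N/I$. For $0\le d\le f+1$, the dual of $E/R_{\ge d}E$ is the image of $L\cap T^{f-d+1}S^N$ in $L/O^N$. Its dimension is the sum of the $n_g(L)$ over the gaps $g>f-d$. Hence $\cX^\circ(\n)\cong\cQ(\n)$.

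Now consider the pairs $(\sigma,L)\in\cG\times\cX(\n)$ such that the columns of $\sigma$ lie in $L/T^{2\delta}S^N$. The map $(\sigma,L)\mapsto(\sigma,\sigma^{-1}L)$ identifies them with $\cG\times\cX^\circ(\n)$. For fixed $L$, the possible $\sigma$ form a nonempty open subset of $(L/T^{2\delta}S^N)^N$. By Lemma~\ref{lem:quot} and \eqref{eq:colength}, the set $\cX(\n)$ is nonempty exactly when $\n\in C(N)$, and then
\[ \dim\cX(\n)+N(N\delta+|\n|)=2N^2\delta+N|\n|-Q(\n).\]
We also get $\cX(\n)=\cG\cdot\cX^\circ(\n)$, which gives the last assertion since $\cX^\circ(0)=\{O^N\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:step}}
We return to $1<a<b$, and apply Section~\ref{sec:prelim} to both $(a,b)$ and $(a,b-a)$. Note that
\begin{equation}\label{eq:delta}
\delta-\delta'=\binom a2.
\end{equation}

\subsection{Blowing up a lattice}
In this subsection we write $x=T^a$, $y=T^b$ and $z=T^{b-a}$, so that $y=xz$. Put $\Lambda=\CC[[x]]$. Then
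\[ O=\bigoplus_{k=0}^{a-1}\Lambda y^k\ \subseteq\ O'=\bigoplus_{k=0}^{a-1}\Lambda z^k.\]
For $L\in\cX$, the module $L'=O'L=L+zL+\dots+z^{a-1}L$ belongs to $\cX'$ and is free of rank $aN$ over $\Lambda$. Since
\begin{equation}\label{eq:xz}
x^jz^kL\subseteq L\qquad\text{for }0\le k\le j,
\end{equation}
the $\Lambda$-module $F=L'/L$ is killed by $x^{a-1}$. Its isomorphism class is recorded by the numbers
\[ t_j=\dim x^{j-1}F/x^jF\qquad(j\ge1).\]
Setting $t_0=aN$, we have $t_0\ge t_1\ge\dots\ge t_a=0$. Define $h=h(L)$ by
\[ h_j=jN-t_{a-j}\qquad(0\le j\le a).\]
Then $h_0=h_a=0$, and
\begin{equation}\label{eq:increments}
t_{a-j}-t_{a-j+1}=N-(h_j-h_{j-1})\qquad(1\le j\le a).
\end{equation}

\begin{lemma}\label{lem:invariants}
Suppose that $L\in\cX(\n)$ and $L'=O'L\in\cX'(\n')$. Then $h=h(L)$ lies in $\cH_a(N)$, and
\[ h_1=\|\n\|_\infty,\qquad |h|=|\n|-|\n'|.\]
\end{lemma}

\begin{proof}
By \eqref{eq:increments}, $h_j-h_{j-1}\le N$. To see that $h$ is nonnegative, let $W_j$ be the image of $L+zL+\dots+z^{j-1}L$ in $V=L'/xL'$. Thus $W_0=0$ and $W_a=V$. Multiplication by $z$ maps $W_j/W_{j-1}$ onto $W_{j+1}/W_j$, so $\dim W_j$ is a concave function of $j$. As $\dim V=aN$, we get $\dim W_j\ge jN$ for $0\le j\le a$. For $1\le j\le a$, multiplication by $x^{j-1}$ induces a surjection $V\to x^{j-1}F/x^jF$, and it kills $W_j$ by \eqref{eq:xz}. Therefore $t_j\le(a-j)N$, which says that $h_{a-j}\ge0$.

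Next, $x^{a-2}z^{a-1}=T^f$. So \eqref{eq:xz} gives
\[ L+x^{a-2}L'=L+T^fL=L+T^fS^N,\]
where the second equality uses $L+TS^N=S^N$ and $T^{f+1}S^N\subseteq L$. Hence
\[ t_{a-1}=\dim x^{a-2}F=\dim\,(L+T^fS^N)/L=N-n_f,\]
that is, $h_1=n_f$. Finally, $\sum_{j\ge1}t_j=\dim F=N\binom a2-|\n|+|\n'|$ by \eqref{eq:colength} and \eqref{eq:delta}. This is the formula for $|h|$.
\end{proof}

The next lemma is the main step. The dimension in it does not depend on the structure of $L'$.

\begin{lemma}\label{lem:fibre}
Let $L'\in\cX'$ and $h\in\cH_a(N)$. If the set
\[ \cY(L',h)=\{L\in\cX:O'L=L',\ h(L)=h\}\]
is nonempty, then it is irreducible of dimension $\binom a2N^2-A(h)$.
\end{lemma}

\begin{proof}
Fix a $\Lambda$-module $F$ with the invariants $t_j$ prescribed by $h$. Decomposing $F$ into cyclic modules gives
\[ \dim\Hom_\Lambda(F,F)=\sum_{j\ge1}t_j^2,\qquad \dim\Hom_\Lambda(F,xF)=\sum_{j\ge1}t_jt_{j+1}.\]
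For each surjective $Y\in\Hom_\Lambda(F,xF)$, consider the linear map
\[ \Psi_Y:\Hom_\Lambda(L',F)\to\Hom_\Lambda(L',xF),\qquad \phi\mapsto Y\circ\phi-(x\phi)\circ z.\]
Its source and target are $O'$-modules of finite length by precomposition, and $\Psi_Y$ is $O'$-linear. The map $\phi\mapsto Y\circ\phi$ is onto because $L'$ is free over $\Lambda$. It agrees with $\Psi_Y$ modulo $z\cdot\Hom_\Lambda(L',xF)$. By Nakayama's lemma, $\Psi_Y$ is onto as well.

Consequently,
\[ \cZ=\{(Y,\phi):Y\text{ is surjective and }\Psi_Y(\phi)=0\}\]
is a vector bundle of rank $aN(\dim F-\dim xF)=t_0t_1$ over an open subset of $\Hom_\Lambda(F,xF)$. Let $\cZ^\circ\subseteq\cZ$ be the open subset on which $\phi\circ z$ is surjective. On $\cZ^\circ$ the map $\phi$ is surjective too.

We claim that $(Y,\phi)\mapsto\ker\phi$ maps $\cZ^\circ$ onto $\cY(L',h)$. First observe that an $O$-submodule $L\subseteq L'$ satisfies $O'L=L'$ if and only if $L+zL'=L'$. One direction follows from $O'L=\sum_kz^kL$, and the other from Nakayama's lemma. Now let $(Y,\phi)\in\cZ^\circ$ and $L=\ker\phi$. The equation $\Psi_Y(\phi)=0$ reads $\phi\circ y=Y\circ\phi$, so $L$ is an $O$-module. Surjectivity of $\phi\circ z$ gives $L+zL'=L'$. Thus $O'L=L'$, $SL=S^N$ and $L'/L\cong F$, so $L\in\cY(L',h)$.

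Conversely, let $L\in\cY(L',h)$ and choose any $\Lambda$-isomorphism $L'/L\cong F$. Let $\phi$ be the quotient map and let $Y$ be the action of $y$ on $F$. Then $\phi\circ z$ is surjective and $Y\circ\phi=(x\phi)\circ z$. It follows that $YF=xF$, so $(Y,\phi)\in\cZ^\circ$. This proves the claim. Since $\phi$ determines $Y$, it also shows that the fibres are free orbits of $\mathrm{Aut}_\Lambda(F)$.

Therefore $\cY(L',h)$ is irreducible of dimension
\[ t_0t_1+\sum_{j\ge1}t_jt_{j+1}-\sum_{j\ge1}t_j^2=\frac12\Bigl(t_0^2-\sum_{j=1}^a(t_{j-1}-t_j)^2\Bigr).\]
By \eqref{eq:increments}, the last sum is $aN^2+2A(h)$. Substituting $t_0=aN$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}(i)]
For $h\in\cH_a(N)$ and $\n'\in C'(N)$, put
\[ \cX[h,\n']=\{L\in\cX:h(L)=h,\ O'L\in\cX'(\n')\}.\]
These sets are defined by rank conditions, so they are constructible. There are finitely many of them, and they cover $\cX$ by Lemmas~\ref{lem:lattice} and~\ref{lem:invariants}. On each of them $O'L=\sum_{k<a}z^kL$ has constant colength, so $L\mapsto O'L$ is a morphism. Lemmas~\ref{lem:lattice} and~\ref{lem:fibre}, with \eqref{eq:delta}, give
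\begin{equation}\label{eq:upper}
\dim\cX[h,\n']\le N^2\delta-A(h)-Q'(\n').
\end{equation}
Given $\n\in C(N)$, we can choose $(h,\n')$ so that $\cX(\n)\cap\cX[h,\n']$ is nonempty and
\begin{equation}\label{eq:generic}
\dim\bigl(\cX(\n)\cap\cX[h,\n']\bigr)=\dim\cX(\n)=N^2\delta-Q(\n).
\end{equation}
Comparing with \eqref{eq:upper} yields $Q(\n)\ge A(h)+Q'(\n')$. The two equalities in the statement follow from Lemma~\ref{lem:invariants}, applied to any point of the intersection.
\end{proof}

\subsection{Splitting off a fat point}
From here on, $x$ and $y$ are again the variables of $R$. For $h\in\cH_a(N)$, set $h_j=0$ for $j\ge a$ and let $\cQ_\m(h)=\cQ_{1,1}(u)$, where $u_d=h_{d+1}$. Every $I\in\cQ_\m(h)$ contains $\m^{a-1}R^N$, and $E=R^N/I$ satisfies $\dim E=|h|$ and $\dim E/\m E=h_1$. The only nonzero values of $K_{1,1}$ are $K_{1,1}(0)=1$ and $K_{1,1}(1)=-1$. So Lemma~\ref{lem:hilb} gives
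\begin{equation}\label{eq:fat}
\dim\cQ_\m(h)=N|h|-A(h)\qquad\text{if }\cQ_\m(h)\ne\varnothing.
\end{equation}

\begin{lemma}\label{lem:realize}
For every $\tilde h\in\cH_a(N)$ there is $h\in\cH_a(N)$ such that
\[ |h|=|\tilde h|,\qquad h_1\ge\tilde h_1,\qquad A(h)\le A(\tilde h),\qquad \cQ_\m(h)\ne\varnothing.\]
\end{lemma}

\begin{proof}
Among the $h\in\cH_a(N)$ satisfying the first three conditions, choose one that minimizes $\sum_jjh_j$. Write $d_j=h_j-h_{j-1}$.

Suppose that $d_{j+1}>\max(d_j,0)$ for some $j\ge1$. Then $h_{j+1}>0$. Let $k\ge j+1$ be the last index at which $\max(h_{j+1},\dots,h_a)$ is attained. We have $k<a$, $h_k>0$, $d_k\ge0$ and $d_{k+1}\le-1$. Raise $h_j$ by $1$ and lower $h_k$ by $1$. The only increments that grow become $d_j+1\le d_{j+1}$ and $d_{k+1}+1\le0$, so the new vector is in $\cH_a(N)$. The value of $A$ changes by
\[ (1+d_j-d_{j+1})+(1+d_{k+1}-d_k)+\mathbf 1_{k=j+1}.\]
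Both brackets are at most $0$. If $k=j+1$, then $d_k\ge1$ and the second bracket is at most $-1$. Thus the first three conditions still hold, while $\sum_jjh_j$ has decreased. This is a contradiction.

Hence there is $s\ge0$ such that $N\ge d_1\ge\dots\ge d_s>0$ and $d_j\le0$ for $j>s$. In particular, $h$ is unimodal. For $i\ge1$ and $j\ge0$, define
\[ \pi(i,j)=\#\{k\in\Z:h_{i-1}<k\le\min(h_i,h_{i+j})\}.\]
This is at most $N$, vanishes for $i>s$, and weakly decreases in $j$ by unimodality. It also weakly decreases in $i$. Indeed, if $\pi(i+1,j)>0$, then $i<s$ and $h_{i+j+1}>h_i$. So $h_{i+j}\ge h_i$, and $\pi(i,j)=d_i\ge d_{i+1}\ge\pi(i+1,j)$. Finally,
\[ \sum_{i+j=l}\pi(i,j)=\min(h_{\min(l,s)},h_l)=h_l\qquad(l\ge1).\]
For $1\le k\le N$, the monomials $x^{i-1}y^j$ with $\pi(i,j)<k$ therefore span an ideal $I_k$, and $\bigoplus_kI_k\in\cQ_\m(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}(ii)]
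By Lemma~\ref{lem:realize}, we may assume that $\cQ_\m(h)\ne\varnothing$. Put $M=|h|+|\n'|$. For $j\ge0$, let
\[ \rho_j=\max(a-1-j,0),\qquad \lambda_j=\lfloor b\rho_j/a\rfloor,\qquad \lambda_j'=\lfloor(b-a)\rho_j/a\rfloor=\lambda_j-\rho_j.\]
The monomial $x^iy^j$ belongs to $\m^{a-1}$, $J$ or $J'$ exactly when $i\ge\rho_j$, $i\ge\lambda_j$ or $i\ge\lambda'_j$, respectively. For $c\in\CC$, define
\[ J_c=\bigoplus_{j\ge0}y^j\,x^{\rho_j}(x-c)^{\lambda'_j}\,\CC[x].\]
This is an ideal because $\rho_j$ and $\lambda'_j$ are weakly decreasing, and $J_0=J$. For every $c$, the monomials $x^iy^j$ with $i<\lambda_j$ form a basis of $R/J_c$. In this basis, $x$ and $y$ act by matrices whose entries are polynomials in $c$. We use it to identify $(R/J_c)^N$ with $\CC^{N\delta}$.

Let $\cW$ be the set of pairs $(c,I)$, where $I\subseteq(R/J_c)^N$ is a submodule whose quotient $E$ satisfies
\[ \dim E=M,\qquad \dim E/\m E\ge h_1.\]
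It is closed in the product of $\CC$ and a Grassmannian, so the projection $\cW\to\CC$ is proper. Denote its fibres by $\cW_c$.

For $c\ne0$, the ideal $J_c$ is the intersection of $\m^{a-1}$ with the translate of $J'$ to the point $(c,0)$. These two ideals are comaximal, so $R/J_c\cong R/\m^{a-1}\times R/J'$. Taking direct sums embeds $\cQ_\m(h)\times\cQ'(\n')$ in $\cW_c$. By \eqref{eq:fat} and Lemma~\ref{lem:quot}, the fibre $\cW_c$ is nonempty and
\[ \dim\cW_c\ge NM-A(h)-Q'(\n').\]
The fibre dimension of a proper morphism is upper semicontinuous on the base, so the same holds for $c=0$. By Lemma~\ref{lem:quot}, $\cW_0$ is the union of the $\cQ(\n)$ with $\n\in C(N)$, $|\n|=M$ and $\|\n\|_\infty\ge h_1$. One of these therefore satisfies $NM-Q(\n)\ge NM-A(h)-Q'(\n')$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The set on the left is nonempty: start with the vector supported at $f$ with $n_f=N$, and raise the other entries to $N$ one unit at a time, taking the gaps in decreasing order.

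The multiplicity sequence of $(a,b-a)$ is $e_2,\dots,e_\ell$. Since $Q$ and $C(N)$ are symmetric in the two generators, we can apply Theorem~\ref{thm:step} at each of the $\ell$ steps of the Euclidean algorithm, always with the same $N$. After the last step the gap set is empty.

Let $\n$ be as on the left. Repeated use of Theorem~\ref{thm:step}(i) produces $h^{(i)}\in\cH_{e_i}(N)$ with
\[ h^{(1)}_1=N,\qquad \sum_i|h^{(i)}|=M,\qquad Q(\n)\ge\sum_iA(h^{(i)}).\]
Conversely, let $(h^{(i)})$ be as on the right. Apply Theorem~\ref{thm:step}(ii) to $h^{(\ell)},\dots,h^{(1)}$ in turn, starting from the zero vector. This produces $\n\in C(N)$ with $|\n|=M$, $\|\n\|_\infty\ge h_1^{(1)}=N$ and $Q(\n)\le\sum_iA(h^{(i)})$. As $\n\in C(N)$, we have $\|\n\|_\infty=N$. The two minima are therefore equal.
\end{proof}

\section{Proofs of Theorems \ref{thm:sup} and \ref{thm:one}}
The cone $C_\R$ is rational, and the inequalities in both theorems are homogeneous. By continuity, it is enough to prove them at nonzero integer points.

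\begin{proof}[Proof of Theorem~\ref{thm:sup}]
We first compute the minimum and then classify the minimizers.

\medskip
\noindent\textbf{The minimum:} Let $h\in\cH_a(N)$ with $h_1=N$. Then
\[ 2A(h)=N^2+\sum_{j=1}^{a-1}(h_j-h_{j+1})^2,\]
and the $a-1$ integers $h_j-h_{j+1}$ add up to $N$. The sum of their squares is smallest exactly when they all lie in $\{k,k+1\}$, and it then equals $\bigl(N^2+r(a-1-r)\bigr)/(a-1)$. Call such an $h$ \emph{balanced}. There are $\binom{a-1}r$ balanced vectors, and $A(h)\ge\mu(N)$ with equality only for them. Theorem~\ref{thm:exact} now gives $Q(\n)\ge\mu(N)$ for every integer point of $C_\R$ with $\|\n\|_\infty=N$. This implies \eqref{eq:sup}.

Since $a<b$, we have $K_{a,b}(0)=1$, $K_{a,b}(b)=-1$, and $K_{a,b}(jb)=0$ for all other integers $j$. Hence $Q(\col(h))=A(h)$. Balanced vectors are weakly decreasing, so they give $\binom{a-1}r$ integer points $\col(h)$ at which $Q=\mu(N)$. Likewise, the multiples of $\col(a-1,\dots,1)$ give equality in \eqref{eq:sup}.

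\medskip
\noindent\textbf{Integer minimizers:} It remains to show that there are at most $\binom{a-1}r$ integer minimizers. Let $\n$ be one, and choose $(h,\n')$ as in \eqref{eq:generic}. Then $h_1=N$ and
\[ \mu(N)=Q(\n)\ge A(h)+Q'(\n').\]
If $\n'\ne0$, then $Q'(\n')>0$ by \eqref{eq:sup} for the smaller pair. So $\n'=0$ and $h$ is balanced.

By Lemma~\ref{lem:lattice}, $\cX'(0)$ is the orbit of $(O')^N$ under $\cG'$, which is a quotient of $\cG$. Hence $\cX[h,0]$ is the image of $\cG\times\cY((O')^N,h)$ under the action map, and it is irreducible by Lemma~\ref{lem:fibre}. Its dimension is at most $N^2\delta-\mu(N)$ by \eqref{eq:upper}. By \eqref{eq:generic}, the set $\cX(\n)$ contains a dense open subset of the closure of $\cX[h,0]$. The sets $\cX(\n)$ are pairwise disjoint, so two different minimizers cannot give the same $h$. This proves the bound on their number.

\medskip
\noindent\textbf{Real minimizers:} Let $P$ be the rational polytope $\{\n\in C_\R:n_f=1\}$, and put $\n^*=\col(a-1,\dots,1)/(a-1)$. A rational minimizer of $Q$ on $P$ can be scaled to an integer minimizer with $a-1$ dividing $N$. Then $r=0$ and the integer minimizer is unique. So $\n^*$ is the only rational minimizer on $P$.

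Let $\n$ be any minimizer on $P$. It lies in the relative interior of some face, so it is a critical point of the restriction of $Q$ to the affine span of that face. These critical points form an affine subspace defined over $\mathbb Q$, on which $Q$ is constant. Its rational points are dense in it, and those close to $\n$ lie in $P$. Thus $\n$ is a limit of rational minimizers, and $\n=\n^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $h\in\cH_e(N)$ and $d_j=h_j-h_{j-1}$. Since $\sum_{j=1}^ed_j=0$,
\[ |h|=\sum_{j=1}^e(e-j)\,d_j=\sum_{j=1}^e\Bigl(\frac{e+1}2-j\Bigr)d_j.\]
The Cauchy--Schwarz inequality gives
\[ |h|^2\le\frac{e^3-e}{12}\cdot2A(h)=\binom{e+1}3A(h).\]
Given a nonzero integer point $\n\in C_\R$, Theorem~\ref{thm:exact} provides vectors $h^{(i)}$ with $\sum_i|h^{(i)}|=|\n|$ and $\sum_iA(h^{(i)})\le Q(\n)$. By Cauchy--Schwarz again,
\[ |\n|^2\le\Biggl(\sum_{i=1}^\ell\sqrt{\binom{e_i+1}3A(h^{(i)})}\Biggr)^{2}\le\kappa\sum_{i=1}^\ell A(h^{(i)})\le\kappa\,Q(\n).\]

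For optimality, take $N=a-1$ and $h^{(i)}_j=j(e_i-j)$. The increments are $e_i+1-2j\le a-1$, so $h^{(i)}\in\cH_{e_i}(N)$, and $h^{(1)}_1=N$. Moreover $|h^{(i)}|=A(h^{(i)})=\binom{e_i+1}3$. As in the proof of Theorem~\ref{thm:exact}, Theorem~\ref{thm:step}(ii) produces an integer point $\n\in C_\R$ with $|\n|=\kappa$ and $Q(\n)\le\kappa$. The inequality just proved forces $Q(\n)=\kappa$.
\end{proof}

\end{document}
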